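\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Embedded Helfrich Surfaces of Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every positive spontaneous curvature and every $g\geq 1$, the unconstrained Helfrich functional has infinitely many closed embedded equilibria of genus $g$ in ${\bf R}^3$. None of these examples is axially symmetric, and the tori among them have arbitrarily small energy. The surfaces of higher genus are assembled from round spheres and solutions of the reduced membrane equation, joined by exponentially small catenoidal necks that transmit a force.\\

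\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Embedded Surfaces, Reduced Membrane Equation, Delaunay Surfaces, Catenoidal Necks.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 53C42, 58E50.
\end{abstract}

\section{Introduction}

A lipid membrane at rest is modeled by a critical point of the Helfrich functional \cite{H}
\begin{equation*}
\cH_{a,c_o,b}[\Sigma]:=\int_\Sigma\left(a\left[H+c_o\right]^2+bK\right)d\Sigma\,,
\end{equation*}
where $H$ and $K$ are the mean and Gaussian curvatures and $a>0$. On closed surfaces only the spontaneous curvature $c_o$ affects the critical points, which are called \emph{Helfrich surfaces}. Since a membrane cannot cross itself, a basic question is which topological types occur among the embedded ones.

For $c_o=0$ these are the Willmore surfaces, and all genera occur, either as images of minimal surfaces of ${\bf S}^3$ \cite{La} or as minimizers \cite{BK,Si}. For $c_o\neq0$ conformal invariance is lost, and the only embedded surfaces with $H+c_o\equiv0$ are round spheres \cite{A}. The existence theorems of \cite{CV,MS,RS,Sc2} prescribe area and volume, so they lead to an equation with Lagrange multipliers. The torus of Ou-Yang \cite{O} also requires multipliers. L\'opez, Palmer and P\'ampano \cite{LPP} drew attention to the scarcity of examples for the unconstrained problem. They characterized the axially symmetric Helfrich spheres by means of the reduced membrane equation
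\begin{equation*}
H+c_o=-\frac{\nu_3}{z}
\end{equation*}
of \cite{PP1}, and found a discrete family of them numerically. Palmer and P\'ampano \cite{PP2} identified the halves of these spheres with equilibria of a regularized functional in hyperbolic space. To our knowledge, no closed embedded example of positive genus has been found, nor any without axial symmetry. We show that there is no topological obstruction.

\begin{theorem*}
Let $c_o>0$ and $g\geq1$. There are infinitely many pairwise non-congruent, closed, connected, embedded, real analytic Helfrich surfaces of genus $g$ in ${\bf R}^3$ which are not axially symmetric. For $g=1$ they can be chosen with $\cH_{1,c_o,0}$ arbitrarily small.
\end{theorem*}

The tori are bent unduloids close to a cylinder (Theorem \ref{tori}). For $g\geq2$ (Theorem \ref{higher}) we join two Helfrich spheres by $g+1$ long parallel columns, some under tension and the others under compression. In each column, round spheres alternate with Helfrich spheres. The construction rests on the fact that a small catenoidal neck transmitting a force $T$ has radius
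\begin{equation*}
\tau\approx\exp\left(-\pi\lvert m/T\rvert\right),
\end{equation*}
where $m$ is the sum of the values of $-(H+c_o)$ on the two surfaces that it joins, and that $T$ and $m$ must have opposite signs. Both signs of $m$ occur on the equators of Helfrich spheres, so both kinds of columns can be built. The equation has no small parameter. The length of the columns supplies one, because long columns are soft.

\section{Preliminaries}

Let $(x,y,z)$ be the coordinates of ${\bf R}^3$, with coordinate vectors $E_1,E_2,E_3$. Closed embedded surfaces are oriented by the outward normal $\nu=(\nu_1,\nu_2,\nu_3)$. We put $S:=d\nu$ and denote its eigenvalues by $\kappa_1,\kappa_2$. Following \cite{PP2}, $H=-(\kappa_1+\kappa_2)/2$, so that the unit sphere has $H=-1$. We abbreviate
\begin{equation*}
h:=-(H+c_o)\,,\qquad \cH[\Sigma]:=\int_\Sigma h^2\,d\Sigma\,,\qquad L:=\Delta+\lvert S\rvert^2\,.
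\end{equation*}
A dilation changes $c_o$ and preserves both criticality and energy. Except in Section 3, we therefore take $c_o=1$.

A normal variation $f\nu$ gives $\delta h=-Lf/2$, and so $\delta\cH=\int_\Sigma\cE f\,d\Sigma$ with
\begin{equation}\label{EL}
\cE:=-Lh+2(1+h)h^2=\left(LH-2H^3\right)-2K-2H\,.
\end{equation}
Solutions of $\cE=0$ of class $\mathcal{C}^{4,1/2}$ are real analytic \cite{Mo}. The linearization $F$ of $\cE$ at a Helfrich surface is self-adjoint, with principal part $\Delta^2/2$. Applying the first variation formula to translations of a compact domain $\Omega$ with outward conormal $n$, we obtain the balance of forces (cf., \cite{CG})
\begin{equation}\label{force}
\int_\Omega\cE\,\nu\,d\Sigma=-\cF[\partial\Omega]\,,\qquad \cF[\partial\Omega]:=\oint_{\partial\Omega}\left(\partial_nh\,\nu-h\,Sn+h^2n\right)ds\,.
\end{equation}

The \emph{reduced membrane equation} now reads
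\begin{equation}\label{RME}
\xi:=h-\frac{\nu_3}{z}=0\,.
\end{equation}
At a solution, its linearization is $\delta\xi=-Pf/2$, where
\begin{equation*}
Pf:=Lf-\frac{2}{z}\,\nabla z\cdot\nabla f-2h^2f\,.
\end{equation*}
Translations give $P\nu_1=0$ and $P\nu_3=-2\nu_3/z^2$. The identity behind Theorem 3.1 of \cite{PP2} is
\begin{equation*}
h^2=\xi^2-\left(\frac1{z^2}+\frac{2\nu_3}{z}\right)-\Delta\log z\,,\qquad z>0\,.
\end{equation*}
The integral of the term in parentheses is the hyperbolic functional of \cite{PP2}, and its Euler-Lagrange expression is $2\xi/z^2$. Hence $\cE$ is a linear differential operator applied to $\xi$, plus a multiple of $\xi^2$. It follows that, where $z>0$, solutions of \eqref{RME} satisfy $\cE=0$, and that on them
\begin{equation}\label{PF}
Pf=0\quad\text{implies}\quad Ff=0\,.
\end{equation}

\section{Helfrich Tori}

\begin{theorem}\label{tori}
For every sufficiently large integer $N$ there is an embedded Helfrich torus which is invariant under a rotation of order $N$, is not axially symmetric, and has $\cH=\pi^2/(2N)+O(N^{-2})$.
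\end{theorem}
{\it Proof.\:} We take $c_o=1/2$. In tubular coordinates around a circle of radius $\lambda/\epsilon$, the Euclidean metric is
$$d\varrho^2+\varrho^2d\theta^2+(\lambda+\epsilon\varrho\cos\theta)^2ds^2\,,$$
an expression which also makes sense for $\epsilon\leq0$. Consider the surfaces $\varrho=1+u(s,\theta)$, with $u$ small, and even and $2\pi$-periodic in each variable. For $\epsilon=1/N$ they are embedded tori made of $N$ congruent cells.

Write $u=a\cos s+v$, with $v$ orthogonal to $\cos s$ and $\cos\theta$. At $(\epsilon,\lambda,u)=(0,1,0)$ the Hessian in $v$ of the energy of a cell is $(\partial_s^2+\partial_\theta^2+1)^2/2$, which is positive and invertible on these functions. The Implicit Function Theorem gives a unique small critical $v$, analytic in $(\epsilon,\lambda,a)$. Let $G(\epsilon,\lambda,a)$ be the corresponding energy of a cell.

Suppose that $\epsilon=1/N$ and $\partial_\lambda G=\partial_aG=0$. The torus is then stationary for the symmetric variations of $u$ orthogonal to $\cos\theta$. It is also stationary for the variation of $\lambda$, whose normal component is $\epsilon^{-1}(\cos\theta+o(1))$. These variations span all symmetric ones, so the torus is a Helfrich surface.

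The substitutions $s\mapsto s+\pi$ and $\theta\mapsto\pi-\theta$ show that $G$ is even in $a$ and in $\epsilon$. With $A:=a^2$, we write
$$G=G_0(\lambda,A)+\epsilon^2G_1(\lambda,A)+O(\epsilon^4)\,.$$
For $\epsilon=0$, the energy vanishes on the cylinder $a=0$ and on the unduloids. In terms of the arc length $\sigma$ of the meridian, these are given by \cite{Ke}
$$\varrho^2=1+e^2+2e\cos\sigma\,,\qquad \varrho\,\nu_\varrho=1+e\cos\sigma\,,$$
where $\nu_\varrho$ is the radial component of $\nu$. Here $a=e+O(e^3)$ is odd in $e$, and the period $2\pi\lambda_*$ is an analytic function of $A$ with $\lambda_*(0)=1$. Thus $G_0$ vanishes for $A=0$, and vanishes to second order along $d:=\lambda-\lambda_*(A)=0$. Linearizing $h$ at the cylinder gives $G_0=(\pi^2/2)\lambda(1-\lambda^{-2})^2A+O(A^2)$. Therefore,
\begin{equation}\label{G0}
G_0=Ad^2\left(2\pi^2+O(\lvert d\rvert+\lvert A\rvert)\right).
\end{equation}

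We next compute $G_1$ on the cylinder and on the unduloids. Since $h\equiv0$ there, $G_1$ is the minimum of $\int(h_\epsilon-Lf/2)^2d\Sigma$ over the normal components $f$ of variations of $v$, where $h_\epsilon:=\partial_\epsilon h$ at fixed $u$. The function $h_\epsilon$ lies in the Fourier mode $\cos\theta$. Since $\nu_\varrho>0$, the kernel of $L$ in this mode is spanned by $\phi:=\nu_\varrho\cos\theta$, which corresponds to the excluded variation $\cos\theta$ of $u$. Hence the functions $Lf$ fill the orthogonal complement of $\phi$ in this mode, and
$$G_1=\left(\int h_\epsilon\phi\,d\Sigma\right)^2\Big/\int\phi^2d\Sigma\,.$$

A bent cell meets two planes orthogonally along circles of radius $1+e$, and the sum of its two conormals has length $2\sin\pi\epsilon$. Length minus enclosed area for each circle is $\pi(1-e^2)$. Integrating $\Delta X=2H\nu$ and $\nu$ over the cell, we find that $\int h\nu\,d\Sigma$ points away from the axis of the torus and has length $\pi(1-e^2)\sin\pi\epsilon$. Thus $\int h_\epsilon\phi\,d\Sigma=\pi^2(1-e^2)$. The denominator equals $2\pi^2\lambda$ on the cylinder, while on the unduloids it is
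$$\pi\int_0^{2\pi}\frac{(1+e\cos\sigma)^2}{\sqrt{1+e^2+2e\cos\sigma}}\,d\sigma=2\pi^2\left(1-\frac{e^2}4+O(e^3)\right).$$
Consequently,
\begin{equation}\label{G1}
G_1=\frac{\pi^2}{2}\left(1-d-\frac74A+O(d^2+A^2)\right).
\end{equation}

Put $d=\epsilon\widehat d$ and $A=\epsilon\widehat A$. By \eqref{G0} and \eqref{G1},
$$G=\frac{\pi^2\epsilon^2}{2}+\pi^2\epsilon^3\left(2\widehat A\,\widehat d^{\,2}-\frac{\widehat d}{2}-\frac{7\widehat A}{8}+O(\epsilon)\right),$$
with an analytic remainder. The polynomial has a nondegenerate critical point at $\widehat d=\sqrt7/4$, $\widehat A=1/(2\sqrt7)$, which persists for small $\epsilon$. As $\widehat A>0$, it gives a real amplitude $a\neq0$. The resulting torus has energy $NG$. Its only possible axis of revolution is that of the core circle, and this is excluded because $a\neq0$. {\bf q.e.d.}

\begin{remark}
Bent Delaunay surfaces have been used for prescribed mean curvature \cite{CM}, for the liquid drop model \cite{DMZ}, and as comparison surfaces for the Willmore energy \cite{Sc1}. The equilibria in the first two works have narrow necks. The tori above are close to the cylinder instead, with amplitude of order $N^{-1/2}$.
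\end{remark}

\section{Nondegenerate Helfrich Spheres}

In this section surfaces are symmetric about the $z$-axis. We denote by $r$ the distance to this axis, by $\nu_r$ the radial component of $\nu$, and by a dot the derivative in the upward arc length $s$ of the meridian. Then
$$\dot r=-\nu_3\,,\qquad\dot z=\nu_r\,,\qquad\dot\nu_3=\kappa_1\nu_r\,,\qquad\kappa_2=\nu_r/r\,.$$
Where $\nu_r>0$, let a prime denote $d/dz$ and put $k:=-zh'$. If \eqref{RME} holds, then
\begin{equation}\label{curv}
\nu_3=zh\,,\qquad\kappa_1=h-k\,,\qquad\kappa_2=2+h+k\,,
\end{equation}
and the Codazzi equation $r\kappa_2'=r'(\kappa_1-\kappa_2)$ becomes
\begin{equation}\label{ODE}
h''=-\frac{2h\,(2+h-zh')(1-zh')}{1-z^2h^2}\,.
\end{equation}
Conversely, a small solution of \eqref{ODE} defines a solution of \eqref{RME} through $r=\sqrt{1-z^2h^2}/\kappa_2$. Notice that \eqref{ODE} is regular at $z=0$.

We first prove that the Helfrich spheres observed in \cite{LPP} exist, in the range in which we need them.

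\begin{prop}\label{spheres}
There is a sequence $\Sigma_n\subset\{r<1\}$ of embedded axially symmetric Helfrich spheres, symmetric in $\{z=0\}$ and satisfying \eqref{RME}, such that the value $h_o$ of $h$ on the equator tends to zero and has a prescribed sign. On bounded intervals of $z$, $r\to1/2$ and $h/h_o\to\cos2z$ smoothly.
\end{prop}
{\it Proof.\:} Solve \eqref{ODE} with $h(0)=h_o\neq0$ and $h'(0)=0$. The solution is even, and $h/h_o\to\cos 2z$ as $h_o\to0$. It gives an analytic Helfrich surface near the equator, which we continue upward by \eqref{RME}. The function $\zeta:=r(\nu_3+i\nu_r)$ satisfies $\dot\zeta=-1-2i(1+h)\zeta$. Writing $\zeta=i/2+\rho e^{-i\vartheta}$, we have
$$\rho^2=r^2-r\nu_r+\frac14\,,\qquad r^2=\frac14+\rho^2-\rho\sin\vartheta\,,\qquad h=\frac{\rho\cos\vartheta}{rz}\,,$$
and
\begin{equation}\label{polar}
\dot\rho=\frac{\rho\cos^2\vartheta}{rz}\,,\qquad\dot\vartheta=2+\frac{\cos\vartheta\,(2\rho-\sin\vartheta)}{rz}\,.
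\end{equation}
As long as $\rho<1/2$ we have $0<r<\nu_r\leq1$, so the meridian is a graph over the $z$-axis. Since $\lvert2\rho-\sin\vartheta\rvert\leq2r$, we have $1\leq\dot\vartheta\leq3$ for $z\geq2$. Also $\rho>0$ and $\dot\rho/\rho\geq\cos^2\vartheta/s$. Hence $\rho$ reaches $1/2$ at a finite length $s_*$, with a limiting phase $\vartheta_*$.

For $z\leq2$, $h/\rho$ and $\dot\vartheta$ are bounded uniformly in small $h_o$. Moreover $s_*\to\infty$ as $h_o\to0$, and so $\vartheta_*\to\infty$. Observe that $\zeta(s_*)=0$ if and only if $\vartheta_*\in\pi/2+2\pi{\bf Z}$. If $\zeta(s_*)\neq0$, the system is regular at $s_*$ and $\rho$ increases strictly through $1/2$, so $\vartheta_*$ is continuous at this $h_o$. By the Intermediate Value Theorem, this cannot happen for all small $h_o$ of one sign. Therefore $\zeta(s_*)=0$ along a sequence $h_o\to0$ of that sign.

For these values, $\zeta=(s_*-s)+O((s_*-s)^2)$. Thus $\nu_r=O(r)$ and both principal curvatures are bounded. The surface closes up as a $\mathcal{C}^{1,1}$ graph, which is analytic because it solves the elliptic equation \eqref{RME}. {\bf q.e.d.}
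\\

Since $\lvert h\rvert\leq1/\lvert z\rvert$ and $1<\kappa_2\leq1/r$, equations \eqref{curv} and the Codazzi equation give
\begin{equation}\label{bounds}
\sup_{\Sigma_n}\lvert h\rvert\to0\,,\qquad\lvert k\rvert+\lvert S\rvert\leq\frac Cr\,,\qquad\lvert\nabla S\rvert\leq\frac C{r^2}\,,
\end{equation}
with $C$ independent of $n$.

Let $B$ be one of the $\Sigma_n$ or the unit sphere ${\bf S}^2$, and let $p$ be a point of its equator. If the kernel of $F$ on functions even in $z$ is spanned by $\nu_1$ and $\nu_2$, then $Fu=\delta_p+\delta_{-p}$ has an even solution. We call $\mathfrak{c}(B):=u(p)+u(-p)$ the \emph{compliance} of $B$. On ${\bf S}^2$ we have $F=(\Delta+2)^2/2$, so the hypothesis holds and $\mathfrak{c}({\bf S}^2)>0$.

\begin{theorem}\label{nondeg}
For large $n$, the kernel of $F$ on the functions on $\Sigma_n$ that are even in $z$ is spanned by $\nu_1$ and $\nu_2$. Moreover, $\liminf_n\mathfrak{c}(\Sigma_n)\geq0$.
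\end{theorem}
{\it Proof.\:} We treat separately the Fourier modes $m$ with respect to the angle of rotation $\theta$.

\emph{Step 1: the modes $m\geq2$.} From $L\nu=2\nabla h$ we get $L\nu_r=(r^{-2}+2hk)\nu_r$, which is $(1+o(1))r^{-2}\nu_r$ by \eqref{bounds}. Since $\nu_r>0$ away from the poles, every Lipschitz function $\phi$ containing only modes $m\geq2$ satisfies
$$\int\left(\lvert\nabla\phi\rvert^2-\lvert S\rvert^2\phi^2\right)d\Sigma\geq(3-o(1))\int\frac{\phi^2}{r^2}\,d\Sigma\,.$$
Let $f$ be smooth with only these modes, and take $\phi=f/r$. As $\lvert\nabla r\rvert\leq1$, we obtain $-\int r^{-2}fLf\geq(2-o(1))\int r^{-4}f^2$. Hence $\int r^{-4}f^2\leq\int(Lf)^2$. Integration by parts, Bochner's formula and \eqref{bounds} now give
$$\lVert f\rVert^2:=\int\left(\lvert\nabla^2f\rvert^2+\frac{\lvert\nabla f\rvert^2}{r^2}+\frac{f^2}{r^4}\right)d\Sigma\leq C\int(Lf)^2d\Sigma\,.$$
The second variation of $\int h^2d\Sigma$ along $X+tf\nu$ is $\frac12\int(Lf)^2$ plus terms containing a factor $h$. The second variation of $h$ is a sum of contractions of $fS\nabla^2f$, $S\nabla f\nabla f$, $f\nabla S\nabla f$ and $f^2S^3$. By \eqref{bounds} and $r<1$, the additional terms are thus bounded by $C\sup\lvert h\rvert\,\lVert f\rVert^2$. So $F$ is positive definite on these modes for large $n$.

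\emph{Step 2: the modes $m=0,1$.} A solution of $Ff=0$ which is smooth at the north pole is analytic, and its leading Taylor term is biharmonic. In the mode $\cos m\theta$ this term is a multiple of $r^m\cos m\theta$ or $r^{m+2}\cos m\theta$, so such solutions form a space of dimension at most two. For $m=1$ it is spanned by $\nu_1$, which is even in $z$, and by the rotation field $x\nu_3-z\nu_1$, which is odd. This settles $m=1$.

For $m=0$, let $f\not\equiv0$ be an axially symmetric solution of $Pf=0$ in $z>0$ which is smooth at the pole. By \eqref{PF}, $f$ and $\nu_3$ span the space in question. In particular, $f$ extends analytically across the equator $s=0$. The equation $Pf=0$ then gives $\dot f(0)=0$ and $\ddot f(0)=(\lvert S\rvert^2-2h_o^2)f(0)$. We may thus normalize $f(0)^2+\dddot f(0)^2=1$. We claim that
\begin{equation}\label{claim}
f(0)\to0\qquad\text{as}\quad n\to\infty\,.
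\end{equation}

Assume this for the moment. Since $\dot\nu_3(0)=h_o\neq0$, a combination of $f$ and $\nu_3$ whose first derivative vanishes at the equator is a multiple of $f$. Since $\dddot f(0)\neq0$, no nonzero multiple of $f$ is even. This proves the statement about the kernel. Likewise, the axially symmetric part $u_0$ of the function $u$ defining $\mathfrak{c}(\Sigma_n)$ is a multiple of $f(\lvert s\rvert)$. The jump of its third derivative is fixed by the load, and we find
$$u_0(0)=\frac{f(0)}{\pi r(0)\dddot f(0)}\to0\,.$$
The load has no component with $m=1$. By Step 1, the modes $m\geq2$ contribute a non negative amount to $\mathfrak{c}(\Sigma_n)$. It only remains to prove \eqref{claim}.

\emph{Step 3: an invariant cone.} We compare $f$ with $e_1:=\nu_3$ and $e_2:=rk=\nu_r-2r-rh$. Using $P\nu_1=0$ and $Lh=2(1+h)h^2$, we compute
\begin{gather*}
P\nu_r=\frac{\nu_r}{r^2}\,,\qquad Pr=\frac1r-2\nu_r+\left(\lvert S\rvert^2-2h^2\right)r\,,\\
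P(rh)=\frac hr-2h\nu_r+2rh^2+2h\nu_rk+\frac{2r\nu_r^2k}{z^2}\,.
\end{gather*}
Together with \eqref{curv}, this gives $Pe_i=V_ie_i$, where
$$V_1=-\frac2{z^2}\,,\qquad V_2=\frac{4\rho^2}{r^2}+6h-2h\kappa_2-\frac{2\nu_r^2}{z^2}\,.$$
Further, $\dot e_1=\nu_r(e_1/z-k)$ and $\dot e_2=(2+k)e_1+\nu_re_2/z$, so that
$$D:=e_1\dot e_2-e_2\dot e_1=(\kappa_2-h)e_1^2+\kappa_2e_2^2\geq\frac{e_1^2+e_2^2}2\,.$$
This is positive for $z>0$, because $h$ and $h'$ have no common zero. Define
$$\mu:=\frac{rD}{h_o^2z^2}\,,\qquad\alpha:=\frac{f\dot e_2-\dot fe_2}{D}\,,\qquad\beta:=\frac{r\,(f\dot e_1-\dot fe_1)}{h_o^2z^2}\,.$$
Then $f=\alpha e_1-(\beta/\mu)e_2$. Since $P$ is symmetric for the weight $r/z^2$,
\begin{equation}\label{system}
\dot\alpha=\frac{V_1e_1e_2}{D}\,\alpha-\frac{V_2e_2^2}{\mu D}\,\beta\,,\qquad\dot\beta=\frac{V_1\mu e_1^2}{D}\,\alpha-\frac{V_1e_1e_2}{D}\,\beta\,.
\end{equation}
Choose the sign of $f$ to be positive at the pole. There $\alpha=f>0$ and $\beta=0$, and just below the pole $\dot\beta<0$, so $\beta>0$.

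From $\lvert h\rvert\leq\rho/(rz)$ we get $r^2V_2\geq4\rho^2-8\rho/z-2/z^2$, which is positive if $\rho z\geq3$. Let $z_2$ be the height at which the increasing function $\rho z$ equals $3$. Above $z_2$ the off-diagonal coefficients of \eqref{system} are non positive, so the quadrant $\alpha,\beta\geq0$ is preserved as $s$ decreases. Hence $\psi:=\arg(\alpha+i\beta)\in[0,\pi/2]$ for $z\geq z_2$.

\emph{Step 4: proof of \eqref{claim}.} While $z\geq2$ and $\rho\leq1/4$, \eqref{polar} gives $\vartheta'=2+O(\rho+1/z)$ and
$$\left(\log\frac\rho z-\frac{\sin2\vartheta}{4z}\right)'=O\left(\frac\rho z+\frac1{z^2}\right).$$
At $z=2$ we have $\rho\asymp\lvert h_o\rvert$. A continuity argument then shows that $\rho\asymp\lvert h_o\rvert z$ for $2\leq z\leq z_1:=\lvert h_o\rvert^{-3/4}$. In particular, $z_2\asymp\lvert h_o\rvert^{-1/2}$. On $[2,z_1]$ we have $h=O(h_o)$ and
$$e_1=\frac{\rho\cos\vartheta}{r}\,,\qquad e_2=\frac{\rho(\sin\vartheta-2\rho)}{r}-\frac{\rho\cos\vartheta}{z}\,,$$
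so $D\asymp\rho^2$ and $\mu\asymp1$. It follows from \eqref{system} that
$$\dot\psi=\Theta\sin^2\psi+O\left(\lvert h_o\rvert+z^{-2}\right),\qquad\Theta:=\frac{4\rho^2e_2^2}{r^2\mu D}\geq0\,.$$

Over $[z_2,z_1]$ the integral of the error term tends to zero, while the integral of $\Theta$ is comparable to $h_o^2z_1^3\to\infty$. Since $\psi$ stays in $[0,\pi/2]$ there, we must have $\psi(z_2)\to0$. Now fix $Z\geq2$. The integral of $\Theta$ over $[Z,z_2]$ is $O(h_o^2z_2^3)\to0$, and hence
\begin{equation}\label{angle}
\lvert\psi(Z)\rvert\leq C/Z+o(1)\,.
\end{equation}

The functions $f$ solve the regular equation $Ff=0$ with bounded Cauchy data at the equator. Along a subsequence, they converge on bounded intervals to a nonzero solution of $f''-2f'/z+4f=0$, say
$$A(\cos2z+2z\sin2z)+B(\sin2z-2z\cos2z)\,.$$
Also $e_1/h_o\to z\cos2z$ and $e_2/h_o\to z\sin2z$. At $z=Z$, the limit of $h_o(\alpha,\beta)$ is therefore $-2(B,A)+O(1/Z)$. As $Z$ is arbitrary, \eqref{angle} forces $A=0$, which is \eqref{claim}. {\bf q.e.d.}

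\section{Equilibria with Point Loads}

By a \emph{bead} we mean ${\bf S}^2$ or a surface $\Sigma_n$ with $n$ large, centered at the origin and with its axis along the $z$-axis or the $x$-axis. Let $B$ be a bead with position $X$ and normal $\nu_o$, and let $\Pi:=\{z=0\}$. Let $\Gamma$ be a group generated by coordinate reflections which contains the reflections in $\Pi$ and in the equatorial plane of $B$. Denote by $V$ the space of vectors fixed by $\Gamma$. By Theorem \ref{nondeg}, the $\Gamma$-invariant kernel of $F$ is $\{b\cdot\nu_o:b\in V\}$.

Fix a $\Gamma$-invariant finite set of points $p_i^o\in B\cap\Pi$ and a small $r_1>0$. A \emph{load} consists of the following $\Gamma$-invariant data: points $p_i\in B\cap\Pi$ near $p_i^o$, small numbers $T_i$, and a small function $q\in\mathcal{C}^{0,1/2}(B)$ vanishing on the discs of radius $r_1/4$ about the $p_i^o$. We look for a surface $X_w:=X+w\nu_o$, with normal $\nu$, and a vector $b\in V$ such that
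\begin{equation}\label{loaded}
\frac{d}{dt}\Big|_{t=0}\cH[X_{w+t\phi}]=\sum_iT_i\,(\phi\,\nu_o\cdot\nu)(p_i)+\int(q+b\cdot\nu_o)\,\phi\,\nu_o\cdot\nu\,d\Sigma
\end{equation}
for all smooth $\phi$. Thus $\cE=q+b\cdot\nu_o$ away from the $p_i$, and $T_i>0$ is a force pulling outward.

From now on, an estimate $O(\cdot)$ for a function near a puncture or on a neck includes derivatives in the scale invariant sense. For the function describing the surface this means the $\mathcal{C}^{4,1/2}$ norm on annuli rescaled to unit size, and for $\cE$ it means the $\mathcal{C}^{0,1/2}$ norm.

\begin{prop}\label{load}
Equation \eqref{loaded} has a unique small solution $(w,b)$ with $w\in W^{2,20}(B)$ invariant under $\Gamma$ and orthogonal to the kernel of $F$. It has the following properties.
\begin{enumerate}
\item The vector $b$, the points $X_w(p_i)$ and the normals $\nu(p_i)$ depend smoothly on the load, with the $\mathcal{C}^0$ norm on $q$.
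\item Let $(x_1,x_2)$ be orthonormal coordinates on the tangent plane at $X_w(p_i)$, with $x_2=z$, and let $r:=\lvert(x_1,x_2)\rvert$. The surface is locally the graph, in the direction $\nu(p_i)$, of
\begin{equation}\label{expansion}
u=u_o+O(r^3)\,,\qquad u_o:=-\frac{ax_1^2+cx_2^2}2+\frac{T_i}{4\pi}\,r^2\log r\,.
\end{equation}
The estimate is uniform and independent of $r_1$. The numbers $a$ and $c$ depend continuously on the load, and they are the principal curvatures of $B$ at $p_i$ when the load vanishes.
\item We have $b=0$ if and only if $\sum_iT_i\nu(p_i)+\int q\,\nu\,d\Sigma=0$.
\end{enumerate}
\end{prop}
{\it Proof.\:} Pull back by $\Gamma$-equivariant diffeomorphisms, depending smoothly on the $p_i$ and supported where $q=0$, which take $p_i^o$ to $p_i$. Then \eqref{loaded} is a smooth equation with values in $W^{-2,20}$. Its linearization $(w,b)\mapsto Fw-b\cdot\nu_o$ is an isomorphism between the invariant spaces. The Implicit Function Theorem and $W^{2,20}\subset\mathcal{C}^{1,9/10}$ give existence, uniqueness and (1). Away from the $p_i$, elliptic bootstrapping gives $w\in\mathcal{C}^{4,1/2}$.

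The function $u$ belongs to $W^{2,20}$ and vanishes at the origin together with its gradient. The same interior estimates on rescaled annuli therefore give $u=O(r^{19/10})$. The term $LH-2H^3$ of \eqref{EL} is odd in $u$, so it equals $\Delta^2u/2$ up to terms which are at least cubic. Here $\Delta$ is the flat Laplacian. It follows that $\Delta^2u=O(r^{-3/10})$ for $r>0$.

As $u\in W^{2,20}$, the distribution $\Delta^2u$ is the sum of this $L^3$ function and a multiple of the Dirac mass. So $u$ is a multiple of $r^2\log r$ plus a function in $W^{4,3}\subset\mathcal{C}^{3,1/3}$. Integrating \eqref{loaded} by parts outside a shrinking disc identifies the multiple as $T_i/(4\pi)$. The quadratic part is diagonal because $u$ is even in $x_2$. Schauder estimates on annuli give \eqref{expansion}, and the uniform $\mathcal{C}^{3,1/3}$ bound gives the continuity of $a$ and $c$.

Finally, we apply \eqref{force} to the complement of shrinking discs about the $p_i$. Since $h=-(T_i/2\pi)\log r+O(1)$, we get
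$$\sum_iT_i\nu(p_i)+\int q\,\nu\,d\Sigma+\int(b\cdot\nu_o)\,\nu\,d\Sigma=0\,.$$
The last term is an injective linear function of $b$, which proves (3). {\bf q.e.d.}

\section{Catenoidal Necks}

Consider two loaded beads with $b=0$ which are externally tangent at loaded points carrying the same force $T$. In suitable coordinates they are graphs $x_3=\mp u^\pm(x_1,x_2)$, even in $x_2$, whose normals point toward each other. Here $u^\pm=u_o^\pm+O(r^3)$ is as in \eqref{expansion}, with coefficients $a^\pm,c^\pm$. Both graphs satisfy $\cE=q$. On them,
$$h=h^\pm-\frac{T}{2\pi}\log r+o(1)\,,\qquad h^\pm:=\frac{a^\pm+c^\pm}{2}-1-\frac{T}{2\pi}\,.$$
We put $m:=h^++h^-$ and assume, for a fixed $m_o>0$, that
\begin{equation}\label{hyp}
a^++a^-\geq\frac12\,,\qquad c^++c^-\geq\frac12\,,\qquad m_o\leq\lvert m\rvert\leq\frac1{10}\,,\qquad Tm<0\,.
\end{equation}
Define
\begin{equation}\label{tau}
\Lambda:=1-\frac{\pi m}{T}\,,\qquad\tau:=2e^{-\Lambda}\,.
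\end{equation}
As $T\to0$, we have $\Lambda\asymp1/\lvert T\rvert$.

\begin{theorem}\label{neck}
Let $r_1$ be small, and then let $\lvert T\rvert$ be sufficiently small. For each $\sigma$ with $\lvert\sigma\rvert\leq\tau^{7/10}$, the parts $r\leq r_1$ of the two graphs can be replaced by an embedded annulus, symmetric in $x_2$, so that the new surface is of class $\mathcal{C}^{4,1/2}$ and satisfies
$$\cE=q+\widetilde q+\lambda\psi\,.$$
Here $\lambda\in{\bf R}$, $\psi$ is supported in $r\leq2\tau$, and $\widetilde q$ is supported in $r_1/2\leq r\leq r_1$ with $\lVert\widetilde q\rVert_{\mathcal{C}^{0,1/2}}\leq\tau^{3/10}$. There is a number
$$\Phi=\sigma+o(\tau^{7/10})$$
such that $\Phi=0$ implies $\lambda=0$. Both $\Phi$ and $\widetilde q\in\mathcal{C}^0$ depend continuously on $\sigma$ and on the loads, where $q$ varies in a bounded subset of $\mathcal{C}^{0,1/2}$ with the $\mathcal{C}^0$ topology. If the data are even in $x_1$ and $\sigma=0$, then so is the annulus and $\Phi=0$.
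\end{theorem}
{\it Proof.\:} We write $f\lesssim g$ for $f=O(\Lambda^Kg)$ with some fixed $K$, and we put $\gamma:=41/20$.

\emph{Step 1: the linear problem.} Consider the catenoid $Y=(r\cos\theta,r\sin\theta,\tau t)$, where $r=\tau\cosh t$, with normal $\nu=(\sech t\cos\theta,\sech t\sin\theta,-\tanh t)$. Its Jacobi operator is
$$L=r^{-2}L_o\,,\qquad L_o:=\partial_t^2+\partial_\theta^2+2\sech^2t\,.$$
All functions will be even in $\theta$. Let $\lVert f\rVert_{j,\mu}$ be the supremum over $t_o$ of $r(t_o)^{-\mu}$ times the $\mathcal{C}^{j,1/2}$ norm of $f$ on $\lvert t-t_o\rvert\leq1$.

For $\mu\notin{\bf Z}$, the operator $L_o$ is Fredholm from the space with norm $\lVert\cdot\rVert_{2,\mu}$ to that with norm $\lVert\cdot\rVert_{0,\mu}$, and its range is the annihilator of the solutions of $L_o\phi=0$ that are $O(r^{-\mu})$ (see \cite{LM,MP}). By separation of variables, the only solution decaying at both ends is $\sech t\cos\theta$, up to a factor. Hence $L_o$ is onto for $\mu=\gamma$, and has a one dimensional cokernel for $\mu=\gamma-2$.

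Let $\psi:=\chi_o(t)\cos\theta$, where $\chi_o\geq0$ is a nonzero even bump function supported in $[-1,1]$. Solving two second order equations in succession, we obtain a linear operator $\cR$ and a linear functional $\lambda$ with
\begin{equation}\label{inverse}
\tfrac12L^2\cR f=f+\lambda(f)\psi\,,\qquad\lVert\cR f\rVert_{4,\gamma}\leq C\lVert f\rVert_{0,\gamma-4}\,.
\end{equation}
By scaling, $C$ is independent of $\tau$. We choose $\cR$ to commute with $x_1\mapsto-x_1$ and to be bounded for the H\"older exponent $1/4$ as well.

Let $N$ be a vector field along the catenoid, with its symmetries, such that $N\cdot\nu=1$ and $N$ is vertical for $\lvert t\rvert\geq1$. For $\pm t\geq1$ the surface $Y+wN$ is the graph $x_3=\mp v^\pm$, where
\begin{equation}\label{graph}
v^\pm=\frac{w}{\tanh\lvert t\rvert}-\tau\lvert t\rvert\,,\qquad\lvert t\rvert=\Lambda+\log r+O(\tau^2/r^2)\,.
\end{equation}
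Let $\cE(w)$ be the expression \eqref{EL} for this surface. The three terms on the right of \eqref{EL} are homogeneous of degrees $-3$, $-2$ and $-1$, and $H=0$ on the catenoid. So, if $w=O(\omega r)$ on an annulus with $r\leq1$ and $\omega$ small, then on that annulus
\begin{gather}
\cE(w)=\tfrac12L^2w+\lvert S\rvert^2+O\left(\omega^2r^{-3}+\omega r^{-2}\right),\label{nonlin}\\
\left(D\cE(w)-\tfrac12L^2\right)\phi=O\left((\omega+r)r^{-4}\lVert\phi\rVert_{\mathcal{C}^{4,1/2}}\right).\label{lip}
\end{gather}

\emph{Step 2: an approximate solution.} The function
$$\eta:=\frac{h^+-h^-}{2}\tanh t-\frac{T}{2\pi}\left(t\tanh t-1\right)$$
solves $L_o\eta=0$. By \eqref{tau} and \eqref{graph},
$$\eta=h^\pm-\frac{T}{2\pi}\log r+O(\tau^2/r^2)\qquad\text{for}\quad1\leq\pm t\leq\Lambda\,.$$
This matching is the reason for the choice of $\tau$. Let $W_0(t)$ solve $L_oW_0=-2(1+\eta)\cosh^2t$ with $W_0(0)=W_0'(0)=0$, and put
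\begin{align*}
W_1&:=\left(t\sinh t+\tfrac12t^2\sech t-\tfrac12\cosh t\right)\cos\theta\,,\\
W_2&:=-\frac1{16}\sum_\pm(a^\pm-c^\pm)\,e^{\pm2t}(2\mp\tanh t)\cos2\theta\,.
\end{align*}
Then $L_oW_1=2\cosh t\cos\theta$ and $L_oW_2=0$, so that $L^2W_1=0$. The function $w_1:=\tau^2(W_0+W_2)+\sigma\tau W_1$ therefore satisfies
\begin{equation}\label{cancel}
\tfrac12L^2w_1=-L(1+\eta)=-\lvert S\rvert^2\,.
\end{equation}
For $1\leq\pm t\leq\Lambda$, applying $L_o$ to the difference between $\tau^2W_0$ and the radial part of $u_o^\pm$ gives $O(\tau^2)$. By variation of parameters, this difference is $\lesssim\tau^2$. We conclude that
\begin{equation}\label{asym}
\tau^2(W_0+W_2)-u_o^\pm\lesssim\tau^2\,,\qquad\tau W_1-x_1\left(\log r+\Lambda-\tfrac12\right)\lesssim\tau^2/r\,.
\end{equation}

Let $\delta:=\tau^{1/3}$. For $\delta\leq r\leq2\delta$, the graphs defined by $w_1$ differ from $u^\pm$ by $\lesssim\tau+\delta^3+\lvert\sigma\rvert\delta\lesssim\tau$. Interpolating on these annuli, we obtain a function $w_o$ which equals $w_1$ for $r\leq\delta$ and describes the given graphs for $r\geq2\delta$. For $r\leq\delta$ we use \eqref{nonlin} and \eqref{cancel}, with $\omega\lesssim r+\lvert\sigma\rvert$. For $\delta\leq r\leq2\delta$ we compare with the exact solutions $u^\pm$, and get an error $\lesssim\tau\delta^{-4}=\delta^{-1}$. Thus $\cE(w_o)-q$ vanishes for $r\geq2\delta$ and is $\lesssim r^{-1}+\sigma^2r^{-3}$ elsewhere. Consequently,
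\begin{equation}\label{error}
\lVert\cE(w_o)-q\rVert_{0,\gamma-4}\lesssim\delta^{3-\gamma}+\sigma^2\tau^{1-\gamma}\lesssim\tau^{19/60}\,.
\end{equation}

\emph{Step 3: the correction.} Let $\chi$ be a radial cutoff function equal to $1$ for $r\leq r_1/2$ and to $0$ for $r\geq r_1$, with scale invariant bounds. Define
$$Q(\phi):=\cE(w_o+\chi\phi)-q-\tfrac12L^2(\chi\phi)$$
for $r\leq r_1$, and extend it by zero. Since $\lvert T\rvert\Lambda$ is bounded, $w_o=O((r_1+o(1))r)$ for $r\leq r_1$. By \eqref{lip}, $Q$ has Lipschitz constant $C(r_1+o(1))$ on the ball $\lVert\phi\rVert_{4,\gamma}\leq1$, with values measured by $\lVert\cdot\rVert_{0,\gamma-4}$. We fix $r_1$ so small that $-\cR Q$ is a contraction. By \eqref{error}, its fixed point satisfies
\begin{equation}\label{small}
\lVert\phi\rVert_{4,\gamma}\leq\tau^{31/100}\,.
\end{equation}
The required surface is $Y+(w_o+\chi\phi)N$. Indeed, \eqref{inverse} gives
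$$\cE(w_o+\chi\phi)=q+\widetilde q+\lambda\psi\,,\qquad\widetilde q:=-\tfrac12L^2\left((1-\chi)\phi\right).$$
For $r\geq r_1$ we have $L^2\phi=0$, so $\widetilde q$ has the stated support, and \eqref{small} gives its bound.

If the data converge, the fixed points subconverge locally in $\mathcal{C}^{4,1/4}$. Since $Q$ has compact support, any limit is the fixed point for the limiting data. This proves the continuous dependence. Symmetry in $x_1$ follows from uniqueness.

\emph{Step 4: the horizontal force.} Let $\Omega$ be the part of the surface with $r\leq r_*:=\tau^{2/5}$, and let $\cF_1$ be the $x_1$ component of $\cF[\partial\Omega]$. On $\Omega$ we have $\cE=\lambda\psi$, and the integral of $\psi$ against the $x_1$ component of the normal is positive. By \eqref{force}, $\cF_1=0$ implies $\lambda=0$.

The contribution to $\cF_1$ of a graph $v$ is
\begin{equation}\label{flat}
\oint_{r=r_*}\left(-v_{x_1}\partial_r\bar h+\bar h\,\partial_rv_{x_1}+\bar h^2\cos\theta\right)ds\,,\qquad\bar h:=-\tfrac12\Delta v-1\,,
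\end{equation}
up to terms in the integrand of order $\lvert\nabla v\rvert^2(1+\lvert\nabla^2v\rvert^2)+\lvert\nabla v\rvert^3\lvert\nabla^3v\rvert$. The exact contribution vanishes if $v$ is even under $(x_1,x_2)\mapsto(-x_1,-x_2)$. By \eqref{graph} and \eqref{asym}, near $r=r_*$ we have
$$v^\pm=u_o^\pm+\sigma x_1\left(\log r+\Lambda-\tfrac12\right)+v_e+v_o+\phi/\tanh\lvert t\rvert\,,$$
where $v_e\lesssim\tau$ is even and $v_o\lesssim\lvert\sigma\rvert\tau^2/r$ is odd.

By \eqref{small}, the last term changes $\cF_1$ by $\lesssim\tau^{31/100}r_*^{\gamma-1}=\tau^{73/100}$. Once it is removed, every contribution contains a factor $\sigma$, by parity. Omitting $v_e$, $v_o$ and the higher order terms of the integrand then costs $\lesssim\lvert\sigma\rvert(\tau r_*^{-2}+r_*^2)\lesssim\tau^{9/10}$.

It remains to evaluate \eqref{flat} for $v=u_o^\pm+\sigma x_1(\log r+\Lambda-1/2)$. This function is biharmonic, so the integrand is the flux of a divergence free field and we may integrate over $r=1$ instead. With $\beta:=T/(4\pi)$, on that circle we have
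\begin{gather*}
v_{x_1}=(\beta-a^\pm)\cos\theta+\sigma\left(\Lambda-\tfrac12+\cos^2\theta\right),\qquad\partial_rv_{x_1}=(3\beta-a^\pm)\cos\theta+\sigma\,,\\
\bar h=h^\pm-\sigma\cos\theta\,,\qquad\partial_r\bar h=-2\beta+\sigma\cos\theta\,.
\end{gather*}
The integral equals $2\pi\sigma\left(a^\pm+2\beta(\Lambda-1)\right)$. Adding the two sheets and using \eqref{tau}, we obtain
$$\cF_1=2\pi\left(a^++a^--m\right)\sigma+o(\tau^{7/10})\,.$$
By \eqref{hyp}, we may take $\Phi:=\cF_1/\left(2\pi(a^++a^--m)\right)$.

\emph{Step 5: embeddedness.} After rescaling, the part $\lvert t\rvert\leq2$ is $\mathcal{C}^1$ close to the catenoid. For $\tau\leq r\leq1$, \eqref{hyp} and $\lvert T\log r\rvert\leq\lvert T\rvert+\pi\lvert m\rvert$ give $-(u_o^++u_o^-)\geq r^2/6$. Hence the vertical gap $-(v^++v^-)$ between the sheets is at least $2\tau+r^2/6-o(\tau+r^2)$ when $\lvert t\rvert\geq1$ and $r\leq\delta$. For $\delta\leq r\leq r_1$ it is at least $r^2/6-Cr^3-o(r^2)$. Both bounds are positive if $r_1$ is small. {\bf q.e.d.}

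\begin{remark}
Without a force, the matching in Step 2 requires $m=0$. This is the kissing condition derived by asymptotic analysis in \cite{F}. The use of weighted spaces on the catenoid, and of conservation laws to remove the cokernel, is adapted from the constructions of constant mean curvature surfaces by Kapouleas \cite{Ka} and by Mazzeo and Pacard \cite{MP}.
\end{remark}

\section{Helfrich Surfaces of Higher Genus}

\begin{theorem}\label{higher}
For every $g\geq2$ and every sufficiently large integer $M$, there is a closed connected embedded Helfrich surface of genus $g$ with diameter $2M+O(1)$. It is symmetric in the three coordinate planes.
\end{theorem}
{\it Proof.\:} All choices will be invariant under the three coordinate reflections. For each bead, $\Gamma$ is its stabilizer in the group that they generate. Constants may depend on $g$ but not on $M$.

\emph{Step 1: the configuration.} By Proposition \ref{spheres} and Theorem \ref{nondeg}, we can fix two beads $B^+$ and $B^-$, with axis parallel to $E_3$, such that
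$$0<\pm h_o(B^\pm)<1/30\,,\qquad\mathfrak{c}({\bf S}^2)+\mathfrak{c}(B^\pm)>0\,.$$
We also fix a third bead $B^\circ$, the \emph{crossbar}, with axis parallel to $E_1$ and $\lvert h_o(B^\circ)\rvert<\lvert h_o(B^\pm)\rvert$. All three are taken very close to the cylinder of radius $1/2$ on a large compact set.

Since $h/h_o$ is close to $\cos2x$ on $B^\circ$, the function $h$ has a simple zero $\bar x_j$ near $\pi/4+j\pi$, for $1\leq j\leq(g+1)/2$. Put $\bar x_{-j}:=-\bar x_j$ and, if $g$ is even, include $\bar x_0:=0$. This gives $g+1$ numbers with mutual distances larger than $3$. By \eqref{curv}, each of them is a nondegenerate critical point of the radius of $B^\circ$. As $g\geq2$, we can choose numbers $t_j=t_{-j}\neq0$ with $\sum_jt_j=0$. Let $B_j:=B^-$ if $t_j>0$, and $B_j:=B^+$ if $t_j<0$.

The $j$-th \emph{column} is a row of externally tangent beads centered on the line $\{x=\bar x_j,\ z=0\}$. It has a unit sphere at $y=0$. On each side of this sphere, copies of $B_j$ and unit spheres alternate, ending with the $M_j$-th copy of $B_j$. The two last copies touch two crossbars, with axes $\{y=\pm d,\ z=0\}$. We will choose $M_j$ and $d$ so that this is possible after the beads are loaded.

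Two neighboring beads meet only at their point of contact, and there the first two inequalities of \eqref{hyp} hold strictly. This is true for a cylinder of radius $1/2$ tangent to a unit sphere or to a perpendicular cylinder, and only a fixed compact part of each bead is involved. Every bead lies within distance $1$ of its axis. For beads which are not neighbors, the relevant axes or centers are at distance at least $5/2-o(1)$, where $o(1)$ measures the deviation from the cylinder. So such beads stay a definite distance apart. At every contact of the $j$-th column, the sum of the two values of $h$ is nonzero, has absolute value less than $1/15$, and has the sign of $-t_j$.

\emph{Step 2: straight columns.} Load $B={\bf S}^2$ or $B^\pm$ with $q=0$ and equal forces $T$ at its two points on the $y$-axis. By uniqueness the solution has all three symmetries. Hence $b=0$, and the normals at the loaded points are $\pm E_2$. The distance $\ell_B(T)$ between these points is smooth, and $\ell_B'(0)=\mathfrak{c}(B)$. Thus $\ell_j:=\ell_{{\bf S}^2}+\ell_{B_j}$ has $\ell_j'(0)>0$.

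Load the upper crossbar with $q=0$ and forces $T_j=T_{-j}$ at points of $\Pi$ on its lower side. Since the critical points $\bar x_j$ are nondegenerate, there are unique nearby loaded points at which the normal is $-E_2$. Their distances $R_j$ to the axis are smooth functions of the forces. We translate each column in the $x$ direction so that it lies below its loaded point. By Proposition \ref{load}, we then have a tangent configuration with $b=0$ on every bead if
\begin{equation}\label{closing}
M_j\ell_j(T_j)-\tfrac12\ell_{{\bf S}^2}(T_j)+R_j=d\,,\qquad\sum_jT_j=0\,.
\end{equation}
Choose $M_j:=\lfloor M/\ell_j(t_jM^{-1/2})\rfloor$ and substitute $T_j=t_jM^{-1/2}+s_j/M$ and $d=M+d'$. Then \eqref{closing} becomes
\begin{equation}\label{reduced}
\frac{\ell_j'(0)}{\ell_j(0)}\,s_j-d'=k_j+o(1)\,,\qquad\sum_js_j=0\,,
\end{equation}
where the $k_j$ are bounded constants and the error tends to zero in $\mathcal{C}^1$ on bounded sets. The linear part is invertible because the coefficients of the $s_j$ are positive. So \eqref{reduced} has a bounded solution at which its derivative has a bounded inverse.

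\emph{Step 3: perturbed columns.} Fix $r_1$ as in Theorem \ref{neck}. Let $\mathcal{K}$ be the set of symmetric families $q$, consisting of one function on each bead which vanishes on the discs of radius $r_1/4$ about the contact points, with $\lVert q\rVert_{\mathcal{C}^{0,1/2}}\leq\exp(-M^{1/3})$. We claim that the configuration of Step 2 persists for $q\in\mathcal{K}$. That is, the beads remain tangent at loaded points carrying equal forces, $b=0$ on each bead, and everything depends continuously on $q\in\mathcal{C}^0$.

It is enough to consider the half $y\geq0$ and $j\geq0$. On each bead of a column we fix the lower loaded point, and let the upper one move along the equator by an angle $\omega$. On the middle sphere, the lower point is instead the mirror image of the upper one. We place the middle sphere at $(X_j,0,0)$. Each subsequent bead is placed by the rigid motion of $\Pi$ which makes it tangent to its predecessor at the loaded points.

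The unknowns are $d$ and, for each column, the $2M_j$ forces, the $2M_j$ angles, $X_j$, and the loaded point on the crossbar. The equations are:
\begin{enumerate}
\item[(i)] the balance condition (3) of Proposition \ref{load} on the beads of each column, which has one component on the middle sphere and two on the other beads;
\item[(ii)] agreement of the points and of the tangent planes at the last contact of each column, which gives three equations;
\item[(iii)] the balance condition on the crossbar, which has one component.
\end{enumerate}
For $j=0$ the unknowns and equations in the $x$ direction are absent, by symmetry. This is a square system of size $O(M)$. Its first two derivatives in the unknowns and in $q$ are bounded by a power of $M$, since positions and normals are obtained by composing $O(M)$ rigid motions.

Its linearization at the solution of Step 2 is triangular. The $x$ components of (i) determine the variations of the angles, with coefficients $\pm T_j(1+o(1))$, or twice that on the middle sphere. The $y$ components determine the differences between the variations of consecutive forces. In (ii), the tangent planes determine the variation of the point on the crossbar, and the $x$ coordinates determine that of $X_j$. What is left is the linearization of \eqref{closing}, which is invertible by \eqref{reduced}. Since $\lvert T_j\rvert\asymp M^{-1/2}$, the inverse of the whole linearization is bounded by a power of $M$. The Contraction Principle now proves the claim, with changes in the unknowns bounded by $M^K\exp(-M^{1/3})$ for a fixed $K$.

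\emph{Step 4: insertion of the necks.} At each contact of the $j$-th column the force is $(t_j+o(1))M^{-1/2}$. By Step 1 and Proposition \ref{load}, \eqref{hyp} holds with a fixed $m_o$, and $\tau\leq\exp(-cM^{1/2})$ for some $c>0$. Choose one contact $e$ in each orbit of the reflections, and a number $\widehat\sigma_e\in[-1,1]$. We take $\widehat\sigma_e=0$ on the column $j=0$. Apply Theorem \ref{neck} at $e$ with $\sigma=\tau_e^{7/10}\widehat\sigma_e$, and extend by symmetry. We obtain a closed surface with
$$\cE=q+\widetilde q+\sum_e\lambda_e\psi_e\,,$$
where the sum runs over all contacts and $\widetilde q$ is regarded as a family of functions on the beads.

For large $M$ we have $C\tau_e^{3/10}\leq\exp(-M^{1/3})$ at every contact, so $-\widetilde q\in\mathcal{K}$. Therefore
$$(q,\widehat\sigma_e)\longmapsto\left(-\widetilde q,\ \widehat\sigma_e-\tau_e^{-7/10}\Phi_e\right)$$
maps the product of $\mathcal{K}$ and a cube into itself. This set is convex, and it is compact in the $\mathcal{C}^0$ topology, in which the map is continuous. By Schauder's Theorem there is a fixed point. At this point $q+\widetilde q=0$ and all $\Phi_e$ vanish, so $\cE=0$.

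The loaded beads converge in $\mathcal{C}^1$ to the unloaded ones as $M\to\infty$, and so do the relative positions of nearby beads. By Step 1, the surface has no self-intersections away from the necks, and the necks are embedded by Theorem \ref{neck}. Finally, the surface consists of two spheres joined by $g+1$ annuli, so it is connected and has genus $g$. Its diameter is $2d+O(1)$. {\bf q.e.d.}
\\

An embedded closed surface of revolution has genus at most one. The tori of Theorem \ref{tori} are distinguished by their energies, and the surfaces of Theorem \ref{higher} by their diameters. After a dilation, the theorem stated in the Introduction follows.

\section{Applications}

We close with two consequences of the existence theorems.

\subsection{Absence of an Energy Gap.} Alexandrov's theorem \cite{A} says that the round sphere is the only closed connected embedded surface with $\cH=0$. Theorem \ref{tori} shows that this rigidity does not extend to equilibria of small energy.

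\begin{cor}
For every $c_o>0$, the energies of closed embedded Helfrich surfaces accumulate at zero. In particular, no smallness assumption on $\cH$ alone forces the gradient flow of $\cH$ from an embedded surface to converge to a surface of constant mean curvature.
\end{cor}

\subsection{Oscillation of the Mean Curvature.} Let $\overline H$ be the average of $H$ over a closed surface. The scale invariant functional $\mathcal{D}[\Sigma]:=\int_\Sigma(H-\overline H)^2d\Sigma$ measures the failure of $\Sigma$ to have constant mean curvature.

\begin{prop}
For every $g\geq1$, the functional $\mathcal{D}$ has infinitely many closed embedded critical points of genus $g$, no two of which are similar.
\end{prop}
{\it Proof.\:} Applying the first variation to dilations shows that a closed Helfrich surface with $c_o\neq0$ has $\overline H=-c_o$. In general,
$$\mathcal{D}[\Sigma]=\cH[\Sigma]-(\overline H+c_o)^2\lvert\Sigma\rvert\,.$$
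So $\mathcal{D}$ and $\cH$ have the same first variation at such a surface. Two similar surfaces with $\overline H=-c_o$ are congruent, and the result follows from Theorems \ref{tori} and \ref{higher}. {\bf q.e.d.}

\begin{remark}
The construction of Section 7 needs closed loops, because by \eqref{force} no force crosses a separating curve on a closed Helfrich surface. It therefore leaves open whether an embedded Helfrich sphere with $c_o>0$ must be axially symmetric.
\end{remark}

\end{document}
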